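\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\title{Short proofs of two theorems on anticomplete subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call two disjoint sets of vertices {\em anticomplete} when no edge has an end in each. Nguyen, Scott and Seymour showed that a graph with bounded clique number and sufficiently large chromatic number has two anticomplete sets, one inducing a subgraph of large minimum degree and the other a subgraph of large chromatic number. We give a short deterministic proof. The matching decomposition, random partition, concentration estimates and case analysis of the original are all replaced by one step, in which small sets are merged for as long as possible.

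The same step gives a short proof of their companion theorem, that a graph with no $K_{t,t}$ subgraph and sufficiently large minimum degree has two anticomplete sets that both induce subgraphs of large minimum degree.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $|G|$, $\chi(G)$ and $\omega(G)$ for the number of vertices, the chromatic number and the clique number of a graph $G$, and $N(v)$ for the set of neighbours of a vertex $v$. For $A\subseteq V(G)$, the subgraph induced on $A$ is $G[A]$; its chromatic number is $\chi(A)$ and its number of edges is $e(A)$. Sets $A,B\subseteq V(G)$ are {\em anticomplete} when they are disjoint and no edge has an end in each. The null graph is taken to have minimum degree zero.

El-Zahar and Erd\H{o}s~\cite{elzahar} asked the following.
\begin{thm}\label{problem}
{\bf Problem:} Fix integers $t,c\ge 1$. Must every graph $G$ with $\omega(G)<t$ and with $\chi(G)$ sufficiently large have anticomplete sets $A,B$ with $\chi(A),\chi(B)\ge c$?
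\end{thm}
They obtained $\chi(A)\ge 3$ and $\chi(B)\ge c$. A recent preprint of Liu and Meng~\cite{liu} shows that the answer to \ref{problem} is no, already for $t=3$ and $c=7$. But Nguyen, Scott and Seymour~\cite{nss} had proved that the answer is yes if, on one side, we settle for large minimum degree:
\begin{thm}\label{chithm}
Let $t,c\ge 1$ be integers. For some $d\ge 1$, every graph $G$ with $\omega(G)<t$ and $\chi(G)\ge d$ has anticomplete sets $A,B$ such that $G[A]$ has minimum degree at least $c$ and $\chi(B)\ge c$.
\end{thm}
They also proved a version that concerns only minimum degree:
\begin{thm}\label{degthm}
Let $t,c\ge 1$ be integers. For some $d\ge 1$, every graph $G$ with no $K_{t,t}$ subgraph and with minimum degree at least $d$ has anticomplete sets $A,B$ such that each of $G[A],G[B]$ has minimum degree at least $c$.
\end{thm}

Our purpose is to give simpler, self-contained proofs of both. The only earlier proofs we know are those of~\cite{nss}, and our comparisons are with the arXiv version of that paper.

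We keep their plan for \ref{chithm}. One finds a dense set $R$, which they call a ``rock'', in which every outside vertex has boundedly many neighbours. A few vertices of $R$ are set aside, and their neighbourhoods are coloured by induction on $t$. The rest of $R$ is cut into boundedly many parts, and each remaining outside vertex is classified by the parts in which it has neighbours. The difficulty is to ensure that $R$ is still dense when those parts are discarded.

In~\cite{nss}, half of the parts are discarded, and one must show that many edges {\em survive}, whichever half is chosen. This is done by decomposing the edges into matchings and a remainder, taking a random partition, and applying Hoeffding's inequality in two ways. There are three cases: $R$ is small, the matchings hold most of the edges, or the remainder does. We instead allow more parts, and bound the number of edges that are {\em lost}. This can be done one part at a time, regardless of how the edges run between the parts, so a greedy partition suffices (\ref{avoid}) and there are no cases.

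For \ref{degthm}, the proof in~\cite{nss} also takes a maximal sequence of small rocks, and argues differently according to its length. Here we just delete a bounded number of vertices at the outset, and apply the same lemmas as for \ref{chithm}.

\section{Three lemmas}

For an integer $c\ge 1$, call $A\subseteq V(G)$ {\em $c$-dense} if $A\ne\emptyset$ and $e(A)\ge c|A|$. For an integer $k\ge 0$, a graph is {\em $k$-degenerate} if none of its induced subgraphs has minimum degree more than $k$. We first recall some textbook facts.

\begin{thm}\label{standard}
A $k$-degenerate graph $G$ is $(k+1)$-colourable and has at most $k|G|$ edges. Consequently, every $c$-dense set has a subset that induces a subgraph of minimum degree at least $c$.
\end{thm}
\Proof
By repeatedly removing a vertex of least degree, order $V(G)$ so that each vertex has at most $k$ earlier neighbours. Colouring greedily and counting edges in this order gives the first assertion. It follows that the subgraph induced on a $c$-dense set is not $(c-1)$-degenerate, which is the second.~\bbox

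The next lemma, with the choice of $R$ and the idea of exchanging a vertex, is from~\cite{nss}. Proving degeneracy first lets us omit the double counting used there.

\begin{thm}\label{rock}
Let $p\ge 1$ be an integer, and let $G$ be a graph that is not $2p$-degenerate. Then $G$ has a $p$-dense set $R$ such that $G[R]$ is $2p$-degenerate, and no vertex outside $R$ has more than $2p+1$ neighbours in $R$.
\end{thm}
\Proof
Any set inducing a subgraph of minimum degree at least $2p$ is $p$-dense, so $G$ has a $p$-dense set. Among those of least cardinality, choose $R$ with $e(R)$ maximum. If some $S\subseteq R$ induced a subgraph of minimum degree more than $2p$, then deleting a vertex from $S$ would leave a $p$-dense set smaller than $R$. So $G[R]$ is $2p$-degenerate, and in particular some $u\in R$ has at most $2p$ neighbours in $R$. If some $v\notin R$ had more than $2p+1$ neighbours in $R$, then replacing $u$ by $v$ would increase $e(R)$, a contradiction.~\bbox

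The third lemma is the one that replaces the probabilistic argument. It uses the familiar observation from bin packing that, in an optimal packing, no two bins can be merged.

\begin{thm}\label{avoid}
Let $H$ be a graph and $s\ge 1$ an integer. There are a set $X$ of at most $8s$ vertices, and a family $\mathcal{A}$ of at most $2^{8s}$ subsets of $V(H)$, such that
\begin{itemize}
\item for each $A\in\mathcal{A}$, at least half of the edges of $H$ have both ends in $A$; and
\item every set of at most $s$ vertices in $V(H)\setminus X$ is disjoint from some member of $\mathcal{A}$.
\end{itemize}
\end{thm}
\Proof
Let $m=|E(H)|$, and call a set of vertices {\em light} if at most $m/(2s)$ edges have an end in it. Partition $V(H)$ into as few parts as possible, each of which is light or a singleton. Then no union of two parts is light. There are fewer than $8s$ parts: otherwise, pairing them up would give $4s$ disjoint sets each meeting more than $m/(2s)$ edges, and the degrees of $H$ would sum to more than $2m$.

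Let $X$ be the union of the parts that are not light (these are singletons), and let $\mathcal{A}$ consist of all sets obtained from $V(H)$ by deleting at most $s$ light parts. Such a deletion loses at most $m/2$ edges, and any set of at most $s$ vertices outside $X$ is covered by at most $s$ light parts.~\bbox

\section{The two proofs}

By \ref{standard}, to obtain \ref{chithm} it is enough to show the following.

\begin{thm}\label{chithm2}
Let $t,c\ge 1$ be integers. For some $d\ge 1$, every graph $G$ with $\omega(G)<t$ and $\chi(G)\ge d$ has anticomplete sets $A,B$ such that $A$ is $c$-dense and $\chi(B)\ge c$.
\end{thm}
\Proof
For $t\le 2$ this holds vacuously with $d=2$. So let $t\ge 3$, and assume inductively that $d'$ works for $t-1$ and $c$. Put
$$k=4c+1,\qquad d=k+8kd'+2^{8k}c,$$
and suppose that $G$ is a counterexample. Since $\chi(G)>k$, $G$ is not $4c$-degenerate. Take $R$ as in \ref{rock} with $p=2c$, and then $X,\mathcal{A}$ as in \ref{avoid} with $H=G[R]$ and $s=k$. Each $A\in\mathcal{A}$ is $c$-dense, because $A\subseteq R$ and $e(A)\ge e(R)/2\ge c|R|>0$. Let $B_A$ be the set of vertices outside $R$ with no neighbour in $A$.

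A vertex outside $R$ has at most $k$ neighbours in $R$, so it either has a neighbour in $X$ or lies in some $B_A$. Thus $V(G)$ is covered by
\begin{itemize}
\item the set $R$, where $\chi(R)\le k$ since $G[R]$ is $4c$-degenerate;
\item the sets $N(x)$ for $x\in X$, where $\chi(N(x))<d'$ by induction, since $\omega(G[N(x)])<t-1$; and
\item the sets $B_A$ for $A\in\mathcal{A}$, where $\chi(B_A)<c$ since $B_A$ is anticomplete to the $c$-dense set $A$.
\end{itemize}
Hence $\chi(G)<k+8kd'+2^{8k}c=d$, a contradiction.~\bbox

For \ref{degthm} we count edges instead of colours. In place of the induction, we arrange beforehand that few edges meet the sets $N(x)$ for $x\in X$. This uses the usual count of common neighbours, which goes back to K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst} and also appears in~\cite{nss}. Once more, \ref{standard} lets us work with dense sets.

\begin{thm}\label{degthm2}
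Let $t,c\ge 1$ be integers. For some $d\ge 1$, every graph $G$ with no $K_{t,t}$ subgraph and with minimum degree at least $d$ has two anticomplete $c$-dense sets.
\end{thm}
\Proof
Put
$$k=4c+1,\qquad r=64kt,\qquad d=tr^{t+1}+4(r+k+2^{16k}c),$$
and suppose that $G$ is a counterexample, with $n$ vertices and $m$ edges. Then $n>r$ and $2m\ge dn$. Give each vertex $x$ the weight $w(x)=\sum_{v\in N(x)}\deg(v)$; thus at most $w(x)$ edges have an end in $N(x)$. Let $Y$ consist of $r$ vertices of greatest weight.

\bigskip
\noindent(1) {\em Every vertex outside $Y$ has weight at most $m/(32k)$.}

\bigskip
\noindent
Any $t$ vertices have fewer than $t$ common neighbours, so at most $tr^t$ vertices have $t$ or more neighbours in $Y$. Each of these contributes at most $nr$ to the second sum below, and so
$$\sum_{y\in Y}w(y)=\sum_{v\in V(G)}\deg(v)\,|N(v)\cap Y|\le 2(t-1)m+tr^{t+1}n\le 2tm.$$
Hence some vertex of $Y$ has weight at most $2tm/r=m/(32k)$, and (1) follows from the choice of $Y$.

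\bigskip
The graph $G\setminus Y$ has minimum degree at least $d-r>4c$. Apply \ref{rock} to it with $p=2c$ to obtain $R$, and take $X,\mathcal{A}$ as in \ref{avoid} with $H=G[R]$ and $s=2k$. For $A\in\mathcal{A}$, let $B_A$ be the set of vertices outside $R\cup Y$ with no neighbour in $A$. As before, $A$ is $c$-dense and anticomplete to $B_A$, so $B_A$ is not $c$-dense.

Two vertices outside $R\cup Y$ have at most $2k$ neighbours in $R$ between them; so either one of them has a neighbour in $X$, or some $B_A$ contains both. Thus every edge of $G$ is counted in the following list:
\begin{itemize}
\item at most $rn$ edges have an end in $Y$;
\item at most $4c|R|+k(n-|R|)\le kn$ edges of $G\setminus Y$ have an end in $R$, by \ref{standard} and \ref{rock};
\item at most $16k\cdot m/(32k)=m/2$ edges have an end in $\bigcup_{x\in X}N(x)$, by (1), since $X\cap Y=\emptyset$; and
\item at most $2^{16k}cn$ edges have both ends in some $B_A$.
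\end{itemize}
Therefore $m/2\le (r+k+2^{16k}c)n<dn/4$, contrary to $2m\ge dn$.~\bbox

\end{document}
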